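\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[includeheadfoot,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\cN}{\mathcal N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A short proof of the absence of localized BEC]{A short proof of the absence of localized Bose--Einstein condensation in the interacting Kac--Luttinger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boccato, Kerner, Pechmann and Spitzer recently showed that sufficiently strong repulsion prevents the bosons of the Kac--Luttinger model from condensing into a localized state at zero temperature. They also showed that generalized condensation can survive, so that the condensate is of type~III. We give short, direct proofs of both theorems. The first follows by counting pairs of particles in a given set, the second from Markov's inequality. Neither proof uses higher reduced density matrices or eigenvalue asymptotics. The argument also yields explicit bounds on the occupation numbers, and generalized condensation whenever the $L^1$-norm of the interaction tends to zero.
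\end{abstract}

\maketitle

\section{Introduction}

\noindent This note is concerned with Bose--Einstein condensation (BEC) of repelling particles that move among random obstacles. In the model of Kac and Luttinger \cite{KL73,KL74} (KL-model), the obstacles are hard balls centered at the points of a Poisson process. The ideal gas in this environment condenses into the one-particle ground state and into no other eigenstate. Sznitman \cite{Szn23} proved this by combining an estimate on the spectral gap with a criterion from \cite{KPS20}. The same estimate gives condensation for very weak interactions \cite{BKP24}.

Stronger repulsion makes it expensive to keep many particles in a small region. At positive temperature, Kerner and Pechmann used this to exclude localized condensates, first in the one-dimensional Luttinger--Sy model \cite{KP21} and then in the KL-model with dense obstacles \cite{KP23}. For the Luttinger--Sy model it is also known that the interaction can change the type of condensation \cite{KPS19}.

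Boccato, Kerner, Pechmann and Spitzer \cite{BKPS26} obtained such a transition for the KL-model at zero temperature. Their main results are the absence of BEC in localized states \cite[Theorem~8]{BKPS26}, generalized BEC \cite[Theorem~12]{BKPS26} (see also \cite{BKPS25}) and, as a consequence, type-III BEC \cite[Corollary~13]{BKPS26}. They prove absence by contradiction. A combinatorial argument with reduced density matrices of all orders shows that a macroscopic occupation of $\varphi$ entails one of $\varphi\otimes\varphi$, and trace inequalities turn this into an energy bound along a subsequence. Their proof of generalized BEC uses the almost sure asymptotics of the lowest eigenvalue \cite{Szn98}, a pointwise bound on its eigenfunction, and an $N$-dependent spectral cutoff.

Our aim is to prove these results without any of those steps. If the pair potential is at least $a$ between any two points of a set $S$, then a configuration of interaction energy $W$ has at most $1+\sqrt{2W/a}$ particles in $S$. Averaging over a ground state of energy $E_N$, we see that every state supported in $S$ has occupation number at most
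\[
1+\sqrt{2E_N/a}\ .
\]
Likewise, the one-particle levels above $\epsilon$ hold at most $E_N/\epsilon$ particles in total. Both theorems thereby reduce to upper bounds on $E_N$, and one family of trial states supplies them.

The tools are not new. Counting pairs in a cell is the basic estimate behind superstability \cite{Rue70}. The closest earlier argument is in \cite[Section~4.2]{KP23}, where an energy bound quadratic in the occupation number is derived in second quantization from inequalities of de~Smedt \cite{dS86}. Product states spread over obstacle-free balls appear in \cite[Lemma~4.4]{KP23} with a fixed radius and in \cite{BKPS26} with a logarithmic one. We keep this construction, but count the balls by Chernoff's bound instead of estimating binomial sums.

Section~\ref{SecModel} fixes the model and Section~\ref{SecPrelim} provides the trial states. Section~\ref{SecFirst} treats weak interactions; it is included to display both sides of the transition and is not used afterwards. The counting bound is Lemma~\ref{LemCount} in Section~\ref{SecAux}. We prove absence of localized BEC (Theorem~\ref{ThmAbsence}) in Section~\ref{SecAbsence} and generalized BEC (Theorem~\ref{ThmGen}) in Section~\ref{SecGen}; these two proofs quote no result from the literature. Type-III BEC (Corollary~\ref{CorIII}) needs in addition a bound on the size of the vacant components, as it does in \cite{BKPS26}. Section~\ref{SecFinal} compares the results with earlier ones.

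\section{The Kac--Luttinger model with pair interactions}\label{SecModel}

\noindent Fix $d\ge2$ and $\nu,r,\rho>0$, and let $\{x_m^\omega\}$ be a Poisson point process of intensity $\nu$ in $\R^d$. We write $B_t(x)$ for closed balls, $U_t(x)$ for open balls and $\tau_d$ for the volume of the unit ball. A point is \emph{vacant} if it lies in none of the obstacles $B_r(x_m^\omega)$. The particles move in the set $\Lambda_N^\omega$ of vacant points of the box
\[
\Lambda_N:=(-L_N/2,L_N/2)^d\ ,\qquad L_N:=(N/\rho)^{1/d}\ .
\]
The \emph{non-percolation regime} is $\nu>\nu_c$, where $\nu_c$ is the critical intensity above which the vacant part of $\R^d$ has almost surely no unbounded component.

Let $w_N:\R^d\to[0,\infty)$ be even, bounded and integrable. The Hamiltonian
\[
H_N^\omega:=-\sum_{i=1}^N\Delta_i+W_N\ ,\qquad W_N(x_1,\dots,x_N):=\sum_{i<j}w_N(x_i-x_j)\ ,
\]
is given by its quadratic form on the symmetric functions in $H_0^1((\Lambda_N^\omega)^N)$. Throughout, $\Psi_N$ is an arbitrary normalized ground state and $E_N$ is its energy. Let $e_N^1\le e_N^2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$ on $\Lambda_N^\omega$, and let $(\varphi_N^j)_j$ be a corresponding orthonormal basis of \emph{canonical} eigenfunctions: each vanishes outside one component of $\Lambda_N^\omega$.

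\begin{remark}
We mostly suppress the dependence on $\omega$. We write $a_N\ll b_N$ if $b_N>0$ and $a_N/b_N\to0$. The letter $C$ denotes constants that depend neither on $N$ nor on $\omega$ and may change from line to line. In almost sure statements, the threshold implicit in ``for large $N$'' may depend on $\omega$. Lemma~\ref{LemBalls} shows in particular that $\Lambda_N^\omega\ne\emptyset$ for large $N$.
\end{remark}

\section{Preliminaries}\label{SecPrelim}

\noindent The occupation number of a normalized $\varphi\in L^2(\Lambda_N^\omega)$ is
\begin{equation}\label{EqOcc}
n_N^\varphi:=N\int_{(\Lambda_N^\omega)^{N-1}}\big|\langle\varphi,\Psi_N(\cdot,X)\rangle\big|^2\dd X\ .
\end{equation}
This is the usual definition through the one-particle density matrix, written out. Let $n_N^j$ be the occupation number of $\varphi_N^j$. Expanding $\Psi_N(\cdot,X)$ in the eigenbasis and using symmetry and $W_N\ge0$, we get
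\begin{equation}\label{EqKinetic}
\sum_j n_N^j=N\ ,\qquad \sum_j e_N^j\,n_N^j=N\|\nabla_1\Psi_N\|_2^2\le E_N\ .
\end{equation}
For $u,v$ normalized in $L^2(\R^d)$ we have
\begin{equation}\label{EqD}
D(u,v):=\iint w_N(x-y)|u(x)|^2|v(y)|^2\dd x\dd y\le\min\big\{\|w_N\|_\infty,\ \|w_N\|_1\|u\|_\infty^2\big\}\ .
\end{equation}
If moreover $u\in H_0^1(\Lambda_N^\omega)$, the trial state $u^{\otimes N}$ shows that
\begin{equation}\label{EqProduct}
E_N/N\le\|\nabla u\|_2^2+N\,D(u,u)\ .
\end{equation}
The following quantity will occur repeatedly:
\[
\mu_N:=\min\big\{\|w_N\|_\infty,\ \|w_N\|_1/\ln N\big\}\ .
\]

We now look for room to place $u$. Given non-random lengths $\ell=\ell_N>0$ and $g=g_N\ge2(\ell+r)$, put
\begin{equation}\label{EqGrid}
\begin{split}
G_N&:=\{z\in g\Z^d:\ |z_i|\le L_N/2-g\text{ for all }i\}\ ,\\
Z_N&:=\{z\in G_N:\ U_{\ell+r}(z)\text{ contains no Poisson point}\}\ .
\end{split}
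\end{equation}
The balls $U_\ell(z)$, $z\in Z_N$, are disjoint subsets of $\Lambda_N^\omega$.

\begin{lemma}[Empty balls]\label{LemBalls}
Suppose that $\lambda_N:=Ng^{-d}\,\ee^{-\nu\tau_d(\ell+r)^d}\gg\ln N$. Then, almost surely, $|Z_N|\ge\lambda_N/(8\rho)$ for large $N$.
\end{lemma}

\begin{proof}
The balls $U_{\ell+r}(z)$, $z\in G_N$, are disjoint, so $|Z_N|$ is binomial with $|G_N|$ trials and success probability $p=\ee^{-\nu\tau_d(\ell+r)^d}$. The hypothesis forces $L_N/g\to\infty$. Hence, for large $N$, we have $|G_N|\ge\frac12(L_N/g)^d$, and the mean $b=p|G_N|$ is at least $\lambda_N/(2\rho)$. By Markov's inequality,
\[
\PP\big(|Z_N|\le b/4\big)\le\ee^{b/4}\,\mathbb E\,\ee^{-|Z_N|}\le\ee^{b/4}(1-p/2)^{|G_N|}\le\ee^{-b/4}\le N^{-2}
\]
for large $N$. Now apply the Borel--Cantelli lemma.
\end{proof}

Fix once and for all an $f\in C_c^\infty(U_1(0))$ with $\|f\|_2=1$, and define
\[
f_z(x):=\ell^{-d/2}f\Big(\frac{x-z}{\ell}\Big)\ ,\qquad u_N:=|Z_N|^{-1/2}\sum_{z\in Z_N}f_z\ \in H_0^1(\Lambda_N^\omega)\ .
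\]
The summands have disjoint supports. Therefore $\|u_N\|_2=1$ and, with $C$ depending only on $f$,
\begin{equation}\label{EqTrial}
\|\nabla u_N\|_2^2\le\frac{C}{\ell^{2}}\ ,\qquad \|f_z\|_\infty^2\le\frac{C}{\ell^{d}}\ ,\qquad\|u_N\|_\infty^2\le\frac{C}{\ell^{d}|Z_N|}\ .
\end{equation}

\section{A first result: Weak interactions}\label{SecFirst}

\noindent For comparison with the main results we recover \cite[Theorem~4]{BKPS26}. We follow the proof given there, except that Lemma~\ref{LemBalls} replaces the eigenvalue asymptotics. The decisive input remains Sznitman's gap estimate \cite[Theorem~6.1]{Szn23},
\begin{equation}\label{EqGap}
\lim_{\sigma\searrow0}\ \liminf_{N\to\infty}\ \PP\big(e_N^2-e_N^1\ge\sigma(\ln N)^{-1-2/d}\big)=1\ ,
\end{equation}
which we do not claim to simplify.

\begin{theorem}[Type-I BEC]\label{ThmI}
Let $\delta_N:=N(\ln N)^{1+2/d}\mu_N$.
\begin{enumerate}
\item[(i)] If $\delta_N\to0$, then $n_N^1/N\to1$ in probability.
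\item[(ii)] Given $0<c<1$ and $\epsilon>0$, there is a $\kappa>0$ such that $\delta_N\le\kappa$ for large $N$ implies $\liminf_{N}\PP(n_N^1/N\ge c)\ge1-\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{LemBalls} applies to $\ell^d=(4\nu\tau_d)^{-1}\ln N$ and $g=2(\ell+r)$, since then $\lambda_N=N^{3/4+o(1)}$. So $e_N^1\le\|\nabla u_N\|_2^2\le C(\ln N)^{-2/d}$ with probability tending to one. The Dirichlet heat kernel is dominated by the free one, whence $\|\varphi_N^1\|_\infty\le\ee^{te_N^1}(8\pi t)^{-d/4}$ for all $t>0$. The choice $t=1/e_N^1$ gives $\|\varphi_N^1\|_\infty^2\le C/\ln N$. By \eqref{EqKinetic}--\eqref{EqProduct} with $u=\varphi_N^1$,
\[
(e_N^2-e_N^1)(1-n_N^1/N)\le E_N/N-e_N^1\le CN\mu_N\ .
\]
If the event in \eqref{EqGap} occurs as well, then $0\le1-n_N^1/N\le C\delta_N/\sigma$. For (i), let $N\to\infty$ and then $\sigma\searrow0$. For (ii), fix $\sigma$ so that the lower limit in \eqref{EqGap} is at least $1-\epsilon$, and take $\kappa=(1-c)\sigma/C$.
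\end{proof}

\section{An auxiliary result}\label{SecAux}

\noindent For a measurable $S\subset\R^d$ let $\cN_S(x_1,\dots,x_N)$ be the number of indices $i$ with $x_i\in S$. We denote by $\langle\,\cdot\,\rangle$ the average with respect to the probability density $|\Psi_N|^2$.

\begin{lemma}[Counting pairs]\label{LemCount}\leavevmode
\begin{enumerate}
\item[(a)] If a normalized $\varphi\in L^2(\Lambda_N^\omega)$ vanishes almost everywhere outside $S$, then $n_N^\varphi\le\langle\cN_S\rangle$.
\item[(b)] If $w_N(x-y)\ge a>0$ for all $x,y\in S$, then $\langle\cN_S\rangle\le1+\sqrt{2E_N/a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the integrand in \eqref{EqOcc} is at most $\int_S|\Psi_N(x,X)|^2\dd x$. Since $\Psi_N$ is symmetric, this gives (a).

For (b), each pair of particles in $S$ contributes at least $a$ to $W_N$, and no pair contributes a negative amount. Thus $W_N\ge\frac a2\,\cN_S(\cN_S-1)$, and consequently
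\[
\cN_S\le1+\sqrt{2W_N/a}
\]
in every configuration. Take the average and use $\langle\sqrt{W_N}\rangle^2\le\langle W_N\rangle\le E_N$.
\end{proof}

\section{Main results I: No condensation into localized states}\label{SecAbsence}

\noindent The theorem involves a constant $c_1>0$ and two non-random sequences $m_N^{(1)}\ge1$ and $m_N^{(2)}\ge0$, which prescribe the number of balls and their separation. In \eqref{EqGrid} we choose
\[
\ell=(c_1\ln N)^{1/d}\ ,\qquad g=2\ell+2r+m_N^{(2)}\ ,
\]
so that $G_N$ is the lattice called $G_{d,r,N}$ in \cite{BKPS26}. The interaction between different balls is measured by
\[
\Sigma_N:=\sum_{z,z'\in G_N:\ z\ne z'}\sup\{w_N(x-y):\ x\in B_\ell(z),\ y\in B_\ell(z')\}\ .
\]

\begin{theorem}[Absence of localized BEC]\label{ThmAbsence}
Assume that
\begin{equation}\label{EqM}
m_N^{(1)}\ll N^{1-2\tau_dc_1\nu}\,g^{-d}\,(\ln N)^{-1}\ .
\end{equation}
Then the following holds almost surely. For large $N$,
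\begin{equation}\label{EqEnergy}
\frac{E_N}{N^2}\le\frac{C}{N(\ln N)^{2/d}}+\frac{C\mu_N}{m_N^{(1)}}+\frac{\Sigma_N}{(m_N^{(1)})^2}\ .
\end{equation}
Moreover, let $\varphi_N\in L^2(\Lambda_N^\omega)$ be any normalized states, and let $a_N$ be the infimum of $w_N(x-y)$ over $x,y\in\supp\varphi_N$. If
\[
\mathrm{(i)}\ \ a_N\gg\frac1{N(\ln N)^{2/d}}\ ,\qquad
\mathrm{(ii)}\ \ a_N\gg\frac{\mu_N}{m_N^{(1)}}\ ,\qquad
\mathrm{(iii)}\ \ \mu_N\gg\frac{\Sigma_N}{m_N^{(1)}}\ ,
\]
then $n_N^{\varphi_N}/N\to0$.
\end{theorem}

\begin{proof}
For large $N$ we have $(\ell+r)^d\le2c_1\ln N$, so \eqref{EqM} gives $\lambda_N\gg m_N^{(1)}\ln N$. By Lemma~\ref{LemBalls}, almost surely $|Z_N|\ge m_N^{(1)}$ for large $N$. By \eqref{EqD} and \eqref{EqTrial}, $D(f_z,f_z)\le C\mu_N$. For $z\ne z'$, the number $D(f_z,f_{z'})$ is at most the corresponding term of $\Sigma_N$. Hence
\[
D(u_N,u_N)=\frac1{|Z_N|^2}\sum_{z,z'\in Z_N}D(f_z,f_{z'})\le\frac{C\mu_N}{m_N^{(1)}}+\frac{\Sigma_N}{(m_N^{(1)})^2}\ ,
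\]
and \eqref{EqEnergy} follows from \eqref{EqProduct} and \eqref{EqTrial}.

Under (i)--(iii), each term on the right of \eqref{EqEnergy} is $\ll a_N$. Lemma~\ref{LemCount} with $S=\supp\varphi_N$ now yields
\[
\frac{n_N^{\varphi_N}}{N}\le\frac1N+\Big(\frac{2E_N}{N^2a_N}\Big)^{1/2}\longrightarrow0\ .\qedhere
\]
\end{proof}

This contains \cite[Theorem~8]{BKPS26}, for every $\nu>0$. Conditions (i)--(iii) are the ones stated there, and \eqref{EqM} is condition (ii) of \cite[Lemma~7]{BKPS26}. We did not need condition (iii) of that lemma, nor the assumption $m_N^{(1)}\to\infty$.

\subsection{An example}

To apply the result to canonical eigenfunctions, one has to know that the components of $\Lambda_N^\omega$ are small. In \cite{BKPS26} this is quoted from \cite[Theorem~3.1]{KP23}, which covers all sufficiently large $\nu$. The same quotation would serve here, but we include a derivation. Let $\theta(t)$ be the probability that a vacant path joins $0$ to $\partial B_t(0)$. In the non-percolation regime there is a $c>0$ with
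\begin{equation}\label{EqDecay}
\theta(t)\le\ee^{-ct}\qquad\text{for all }t\ge1\ .
\end{equation}
For large $\nu$ this is the standard path count. Tile $\R^d$ by closed cubes of side $s=r/\sqrt d$. A cube that meets a vacant path contains no Poisson point. A path as above therefore yields a chain of $n=\lceil t/r\rceil$ distinct empty cubes, each touching the next, that starts with a fixed cube containing $0$. So $\theta(t)\le(3^d\ee^{-\nu s^d})^n$, which proves \eqref{EqDecay} if $\nu s^d>d\ln3$. For the remaining $\nu>\nu_c$ we quote \eqref{EqDecay} from the sharpness theorem for the vacant set of Duminil-Copin, Raoufi and Tassion \cite{DRT20}.\footnote{This is Theorem~4 in arXiv:1805.00695, where the inequality between the intensity and its critical value is printed in reverse. The authors refer to their argument for the occupied set and omit the details. For $d=2$ see also \cite{ATT18}.}

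\begin{lemma}\label{LemDiam}
If \eqref{EqDecay} holds, then almost surely, for large $N$, every component of $\Lambda_N^\omega$ has diameter at most $6c^{-1}\ln N$.
\end{lemma}

\begin{proof}
Put $t=3c^{-1}\ln N$. For $z\in\Z^d$ let $A_z$ be the event that a vacant path joins the closed unit cube $Q_z$ centered at $z$ to $\partial B_t(z)$. The event that all of $Q_z$ is vacant has a fixed probability $q>0$. Both events are decreasing, and together they connect $z$ to $\partial B_t(z)$. The FKG inequality \cite[Chapter~2]{MR96} thus gives $q\,\PP(A_z)\le\theta(t)\le N^{-3}$ for large $N$. At most $CN$ of the cubes meet $\Lambda_N$. By the Borel--Cantelli lemma, for large $N$ none of their events $A_z$ occurs, and then every component lies in one of the balls $B_t(z)$.
\end{proof}

\begin{example}\label{ExStep}
Let $\nu>\nu_c$ and $c_3>0$, and consider
\begin{equation}\label{EqStep}
w_N(x)=v_N\,\mathbf 1\{|x|<c_3\ln N\}\ ,\qquad v_N>0\ .
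\end{equation}
Take $c_1=(4\nu\tau_d)^{-1}$, $m_N^{(1)}=\ln N$ and $m_N^{(2)}=c_3\ln N$ for $N\ge3$. Then \eqref{EqM} holds, $\Sigma_N=0$ and $\mu_N\le v_N$. By Lemma~\ref{LemDiam}, each component $S$ is covered by sets $S_1,\dots,S_k$ of diameter less than $c_3\ln N$, where $k$ depends only on $c$, $c_3$ and $d$. We have $\cN_S\le\sum_i\cN_{S_i}$, and Lemma~\ref{LemCount}(b) applies to each $S_i$ with $a=v_N$. Together with Lemma~\ref{LemCount}(a) and \eqref{EqEnergy}, this shows that almost surely, for large $N$, every normalized $\varphi$ vanishing outside one component satisfies
\begin{equation}\label{EqRate}
\frac{n_N^\varphi}{N}\le C\Big(\frac1{Nv_N(\ln N)^{2/d}}+\frac1{\ln N}\Big)^{1/2}\ .
\end{equation}
The right-hand side tends to zero if $v_N\gg N^{-1}(\ln N)^{-2/d}$. This covers the choices $v_N=c_4(\ln N)^{-d}$ and $v_N=c_4(N\ln\ln N)^{-1}$ of \cite[Examples~9 and~10]{BKPS26}, and $c_3$ need not be large.
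\end{example}

\section{Main results II: Generalized and type-III condensation}\label{SecGen}

\noindent Generalized BEC asks only that the particles gather in an arbitrarily narrow energy window above zero. In view of \eqref{EqKinetic}, it holds as soon as the energy per particle tends to zero. Balls of fixed radius are enough to show this.

\begin{theorem}[Generalized BEC]\label{ThmGen}
Assume that $\|w_N\|_\infty\ll1/N$ or $\|w_N\|_1\ll1$. Then, almost surely, $E_N/N\to0$ and
\[
\lim_{N\to\infty}\frac1N\sum_{j:\ e_N^j\le\epsilon}n_N^j=1\qquad\text{for every }\epsilon>0\ .
\]
\end{theorem}

\begin{proof}
Fix $\ell\in\mathbb N$ and let $g=2(\ell+r)$. Then $\lambda_N$ is a positive multiple of $N$. By Lemma~\ref{LemBalls} and \eqref{EqTrial}, almost surely $\|u_N\|_\infty^2\le C_\ell/N$ for large $N$. So \eqref{EqD}, \eqref{EqProduct} and \eqref{EqTrial} give
\[
E_N/N\le C\ell^{-2}+\min\big\{N\|w_N\|_\infty,\ C_\ell\|w_N\|_1\big\}\ ,
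\]
where $C$ does not depend on $\ell$. Letting $N\to\infty$ and then $\ell\to\infty$ through the integers, we obtain $E_N/N\to0$ almost surely. Finally, \eqref{EqKinetic} implies $\sum_{j:\,e_N^j>\epsilon}n_N^j\le E_N/\epsilon$.
\end{proof}

This contains \cite[Theorem~12]{BKPS26}, where the second alternative is $\|w_N\|_1\ll(\ln N)/N$. Condensation is said to be of \emph{type III} if generalized BEC holds although no single $\varphi_N^j$ is macroscopically occupied.

\begin{corollary}[Type-III BEC]\label{CorIII}
Let $\nu>\nu_c$ and $c_3,c_4>0$, and let $w_N$ be given by \eqref{EqStep} with $v_N=c_4(N\ln\ln N)^{-1}$. Then there is almost surely type-III BEC into the canonical eigenstates. More precisely, the conclusion of Theorem~\ref{ThmGen} holds and, for large $N$,
\[
\sup_j\frac{n_N^j}{N}\le C\,\frac{(\ln\ln N)^{1/2}}{(\ln N)^{1/d}}\ .
\]
\end{corollary}

\begin{proof}
Theorem~\ref{ThmGen} applies because $Nv_N\to0$. The bound follows from \eqref{EqRate} and $d\ge2$.
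\end{proof}

Together with Theorem~\ref{ThmI}, this is the transition from type I to type III found in \cite{BKPS26}.

\section{Final remarks}\label{SecFinal}

\noindent The gain in Theorem~\ref{ThmGen} over \cite{BKPS26} comes from the trial state. There, all particles are placed in $\varphi_N^1$, for which the available bound on $\|\varphi_N^1\|_\infty^2$ is of order $1/\ln N$. Here, as in \cite{KP23}, they are shared among many balls of fixed radius, and Lemma~\ref{LemBalls} makes $\|u_N\|_\infty^2$ of order $1/N$.

This also widens the range of type-III condensation. Let $\nu>\nu_c$ and $w_N=\kappa_NV$, where $V\ge0$ is even, bounded, integrable, and bounded below by a positive constant near the origin. Suppose that
\[
(\ln N)^{2d}/N\le\kappa_N\ll1\ .
\]
By Lemma~\ref{LemDiam}, each component is covered by $C(\ln N)^d$ sets of small fixed diameter. Arguing as in Example~\ref{ExStep}, we find almost surely, for large $N$,
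\[
\sup_j\frac{n_N^j}{N}\le C(\ln N)^d\Big(\frac1N+\Big(\frac{E_N}{N^2\kappa_N}\Big)^{1/2}\Big)\le\frac{C(\ln N)^d}{N}+C\Big(\frac{E_N}{N}\Big)^{1/2}\ .
\]
By Theorem~\ref{ThmGen}, this tends to zero and generalized BEC holds. The condensate is thus of type III throughout this range.

Two questions left open in \cite{BKPS26} are not answered here. We do not exclude condensation into a state that is spread over many components, and we do not prove type-III BEC in the percolation regime.

\end{document}
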